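# Beyond Interpolation: On the Efficiency of Kriging Across Large Gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The case for the Matérn covariance rests on a theorem about interpolation: when observations are dense near the target, only the behavior of the covariance at the origin matters. The confluent hypergeometric (CH) class of Ma and Bhadra adds a polynomial tail. It was found empirically to predict better across large gaps, a regime that infill asymptotics do not describe. We develop an efficiency theory for this regime. For covariances that decay like $|x|^{-2\alpha}$ on $\mathbb R^d$, we determine, up to constants and for every design, how much variance distant observations explain. We then characterize the designs for which all models with the correct tail and smoothness are asymptotically efficient. There are none when $\alpha>d/2$. When $\alpha<d/2$ they include irregular samples of regions, and for $\alpha<1/2$ of satellite tracks, above a sharp density threshold. For these samples the kriging weights have a universal limit. For dense data on bounded regions of the line or the plane, the correct tail is also necessary, and no Matérn covariance is efficient even if its range is retuned for each gap. Finally, CH kriging with parameters estimated from the same realization is efficient and gives calibrated intervals for block averages, whether or not the truth belongs to the CH class.

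## 1 Introduction

Kriging requires a covariance function, and in practice that function is misspecified. Stein (1988, 1993, 1999) explained why this often does little harm. If the observations become dense around the target, a model whose spectral density is asymptotically proportional to the true one at high frequencies gives an asymptotically efficient predictor. Kirchner and Bolin (2022) obtained necessary and sufficient conditions of this kind. These results are the theoretical reason for using the Matérn class, which can match any power law at high frequencies.

Many targets are far from the data. Satellites observe along widely separated tracks, and clouds remove large regions from images. For such problems Ma and Bhadra (2023) introduced the CH class, which has a Matérn-type smoothness parameter $\nu$ and a tail of order $|x|^{-2\alpha}$. On carbon dioxide data from the OCO-2 satellite it matched the Matérn class near the observations and clearly improved on it across a withheld longitude band. Their infill theory accounts for the first finding. It cannot account for the second, since under infill sampling all values of $\alpha$ predict equally well. Related work on polynomial tails treats fixed-domain prediction (Bevilacqua and Faouzi, 2019), multivariate models (Yarger and Bhadra, 2023) and screening (Chen and Ma, 2026). The question that motivates these models has remained unanswered: which features of the covariance must be right for kriging to be efficient across a gap?

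Parts of an answer are known in special settings. For long-memory time series there are exact predictors and error asymptotics (Gripenberg and Norros, 1996; Inoue, 2000), and Müller and Watson (2016) build long-run forecasts from low-frequency averages. For the exactly self-similar field, conditional means are given by the balayage of Riesz (1938); see Landkof (1972) and Lodhia et al. (2016). The closest results are those of Muirhead and Severo (2024), Feldheim et al. (2026) and Chiarini et al. (2026). They show, in the study of percolation and persistence, that capacities of dilated domains for long-memory fields converge to Riesz capacities. Theorem 3(a) below is a counterpart of those limits for prediction from discrete sites. We know of no earlier results on the efficiency of misspecified or fitted kriging in this regime.

In this paper we answer the question for fields with polynomial tails. Theorem 1 gives the order of the predictable variance for an arbitrary design. Theorem 2 gives a necessary and sufficient condition on the design for the tail to determine the predictor. Theorem 3 verifies this for regions and tracks and identifies the limit. Theorem 4 shows that wrong tails, including Matérn tails, are inefficient. Theorem 5 shows that a fitted CH model attains the performance of the true covariance.

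Section 2 introduces the class of covariances and studies the predictable variance. Section 3 contains the efficiency results, Section 4 gives examples, and Section 5 concludes. The proofs are in the Supplementary Material that follows the references.

## 2 Polynomial Tails and the Predictable Variance

Let $Z$ be a mean-zero stationary field on $\mathbb R^d$ with covariance $C(x)=\int e^{i\omega\cdot x}f(\omega)\,d\omega$. We write $a\lesssim b$ if $a/b$ is bounded above, and $a\asymp b$ if also $b\lesssim a$. Put $m=\nu+d/2$, $s=d/2-\alpha$ and

$$
w_\alpha(\omega)=\begin{cases}1+|\omega|^{2\alpha-d},&\alpha<d/2,\\ 1+\log_+(1/|\omega|),&\alpha=d/2,\\ 1,&\alpha>d/2.\end{cases}
$$

For $\alpha,\nu>0$, let $\mathcal C(\alpha,\nu)$ be the class of covariances with the following two properties.

- **(A1)** $f(\omega)\asymp w_\alpha(\omega)(1+|\omega|^2)^{-m}$.
- **(A2)** $|x|^{2\alpha}C(x)\to A\in(0,\infty)$ as $|x|\to\infty$. For $|x|\ge1$, $C$ is smooth and $|\partial^\gamma C(x)|\lesssim|x|^{-2\alpha-|\gamma|}$ for each $\gamma$.

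The CH covariance with parameters $(\nu,\alpha,\beta,\sigma^2)$ equals $A\,G_{\alpha,b}$, where $b=\beta^2/\nu$, $A=\sigma^2b^\alpha\Gamma(\nu+\alpha)/\Gamma(\nu)$ and

$$
G_{\alpha,b}(x)=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}(1+bt)^{-\nu-\alpha}e^{-t|x|^2}\,dt. \tag{1}
$$

**Proposition 1.** *The CH covariance belongs to $\mathcal C(\alpha,\nu)$ for all values of its parameters.*

*Remark 1.* The class is nonparametric. It also contains the sum of a Matérn and a Cauchy covariance. By the spectral asymptotics of Lim and Teo (2009), it contains the nondifferentiable generalized Cauchy covariances.

We identify weights on a finite design $S=\{x_i\}$ with the measure $\mu=\sum\mu_i\delta_{x_i}$, and write

$$
\mu(g)=\sum\mu_ig(x_i),\qquad \|\mu\|^2=\operatorname{Var}\sum\mu_iZ(x_i)=\int|\hat\mu|^2f .
$$

Let $\lambda$ be the kriging weights for the target under the true covariance. The *predictable variance* is $V(S)=\|\lambda\|^2$. The *loss* of other weights $\mu$ is

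$$
L(\mu)=\frac{\operatorname{MSE}(\mu)-\operatorname{MSE}(\lambda)}{V(S)}=\frac{\|\mu-\lambda\|^2}{V(S)} .
$$

The optimal predictor has loss 0, and ignoring the data has loss 1. A working covariance is *efficient* along a sequence of designs if the loss of its kriging weights tends to 0. The usual ratio of mean squared errors is too weak a criterion for a distant point, because it tends to one even when the data are ignored. For the block averages considered below, the two criteria are equivalent.

The *capacity* of a finite set $B$ with covariance matrix $\Sigma_B$ is $\operatorname{Cap}(B)=\mathbf 1^\top\Sigma_B^{-1}\mathbf 1$, with $\operatorname{Cap}(\emptyset)=0$. It is the precision of the best linear unbiased estimator of a constant mean from $B$. Let $D_j=\{2^{j-1}\le|x|\le2^{j+1}\}$. Until Section 3.2 the target is $Z(0)$.

**Theorem 1.** *Let $C\in\mathcal C(\alpha,\nu)$. There is $r_0$ such that for every finite $S\subset\{|x|\ge r_0\}$,*

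$$
V(S)\asymp\sum_j2^{-4\alpha j}\operatorname{Cap}(S\cap D_j),
$$

*with constants that depend only on $C$.*

The series resembles Wiener's test in potential theory. Each shell contributes its squared covariance with the target, multiplied by the precision with which it estimates a mean. No spacing or regularity of the sites is assumed.

**Corollary 1.** *Let $S$ be a $k$-dimensional cubic grid with $N$ points, spacing at least 1 and side $R$, at distance of order $R$ from the target. If $2\alpha\ne k$, then $V(S)\asymp R^{-4\alpha}\min(N,R^{2\alpha})$ for large $R$.*

## 3 Theoretical Properties of Kriging Across Gaps

### 3.1 Asymptotic Prediction Efficiency

Let $S^\rho$ be the set of points within distance $\rho$ of $S$. Let $V(S^\rho)$ be the predictable variance when $Z$ is observed on all of $S^\rho$.

**Theorem 2.** *Let $C\in\mathcal C(\alpha,\nu)$. Let $S_n$ be arbitrary nonempty finite designs with $\operatorname{dist}(0,S_n)\to\infty$, and let $\lambda_n$ be their kriging weights. Fix $\rho>0$ and consider the statements:*

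*(a) every covariance in $\mathcal C(\alpha,\nu)$ is efficient;*

*(b) $\int_{|\omega|>\delta}|\hat\lambda_n|^2f=o\{V(S_n)\}$ for every $\delta>0$;*

*(c) $V(S_n^\rho)/V(S_n)\to1$.*

*Then (a) and (b) are equivalent, and both follow from (c). If $\alpha>d/2-1$, and in particular if $d\le2$, all three are equivalent. If $\alpha>d/2$, all three fail for every sequence of designs.*

In the plane, therefore, the tail determines the predictor exactly when observing a whole disc around each site would not help. For $\alpha>d/2$ this never happens, and a change in the short-range part of the covariance affects the predictor at first order.

### 3.2 The Universal Limit

From now on $C\in\mathcal C(\alpha,\nu)$ with $\alpha<d/2$. The data are $Y(x)=Z(x)+\epsilon(x)$, with independent errors of variance $\tau^2\ge0$.

A *footprint* $F$ is a finite union of disjoint closed pieces of the following two kinds.

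- A *region* is the closure of a Lipschitz open set with compact boundary. It has dimension $k=d$ and may be unbounded.
- A *track* is a line segment. It has dimension $k=1$ and is allowed when $\alpha<1/2$.

Finite designs $S_R\subset RF$ *fill* $F$ if, for each piece $P$ and each ball $B$,

$$
h_R:=\sup_{y\in P\cap B}\operatorname{dist}(Ry,\,S_R\cap RP)=o(R^{1-2\alpha/k}),\qquad R\to\infty. \tag{2}
$$

The sites may be irregular and clustered, and their spacing may grow with $R$.

A *target* is a probability measure $\pi$ with compact support disjoint from $F$, and we predict $Z_R(\pi)=\int Z(Ry)\,\pi(dy)$. This is a point value if $\pi=\delta_x$. We call it a *block average* if $\pi$ has a bounded density.

The limit involves the Riesz energy

$$
I(T)=c_\alpha\int|\hat T(\xi)|^2|\xi|^{-2s}d\xi ,
$$

where $c_\alpha$ is chosen so that $I(T)=\iint|y-y'|^{-2\alpha}T(dy)T(dy')$ for smooth $T$. Let $\mathcal E$ be the Hilbert space of distributions of finite energy, and let $\mathcal E_F$ be the subspace supported in $F$. The *balayage* $\pi^F$ is the maximizer of $2T(|\cdot|^{-2\alpha}*\pi)-I(T)$ over $\mathcal E_F$.

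We call a working smoothness $\nu_1$ *admissible* in either of two cases: $\tau=0$ and $\nu_1\le\nu$; or the distances between sites are bounded below, in which case $\nu_1$ and $\tau$ are arbitrary.

**Theorem 3.** *Suppose $S_R$ fills $F$, and let $\pi$ be a target.*

*(a) $R^{2\alpha}V(S_R)\to A\,I(\pi^F)>0$. The kriging weights, placed at the points $x_i/R$, converge to $\pi^F$ as distributions.*

*(b) Every covariance in $\mathcal C(\alpha,\nu_1)$ with admissible $\nu_1$ is efficient, with or without a fixed nugget. In particular, this holds for the CH covariance with the correct $\alpha$ and any $\beta$ and $\sigma^2$.*

*Remark 2.* Condition (2) is sharp. For the grids of Corollary 1 with $2\alpha<k$, it says that $N/R^{2\alpha}\to\infty$. We show in Section S.2.3 that statement (a) of Theorem 2 fails when $N=O(R^{2\alpha})$. The threshold is analogous to the one for perforated domains in Rauch and Taylor (1975).

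### 3.3 Necessity of the Correct Tail

A *retuned Matérn model* is any deterministic sequence of Matérn covariances with ranges $\phi_R>0$ and smoothness parameters in a compact subset of $(0,\infty)$. It may be chosen with knowledge of $C$ and of the design.

**Theorem 4.** *Suppose $S_R$ fills a compact footprint $F$.*

*(a) For a working covariance in $\mathcal C(\alpha_1,\nu_1)$ with $\alpha_1\ge d/2$, and for a retuned Matérn model with $\phi_R=o(R)$, we have $\liminf L\ge1$ at every target. This holds with any nuggets.*

*(b) Suppose $F$ contains a region, $\alpha_1<d/2$, $\alpha_1-\alpha\notin\mathbb Z$, and $S_R$ also fills $F$ for the exponent $\alpha_1$. Then every covariance in $\mathcal C(\alpha_1,\nu_1)$ has $\liminf L>0$ at every target.*

*(c) Suppose $F$ contains a region and $\alpha>d/2-1$. Then every retuned Matérn model has $\liminf L>0$ at every target.*

*(d) A retuned Matérn model with arbitrary retuned nuggets is not efficient at all point targets simultaneously.*

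By (a), a fixed Matérn model is asymptotically no better than ignoring the data. When $d\le2$, two exponents in $(0,d/2)$ cannot differ by a nonzero integer. Theorems 3 and 4 then give the following.

**Corollary 2.** *Let $d\le2$, let $F$ be a compact footprint made of regions, and let $h_R$ be bounded. At any target, a covariance in $\mathcal C(\alpha_1,\nu_1)$ with admissible $\nu_1$ is efficient if and only if $\alpha_1=\alpha$. No retuned Matérn model is efficient.*

### 3.4 Prediction with Estimated Parameters

Let $Z_R^*$ be the optimal predictor of $Z_R(\pi)$. Let $\hat Z_R$ and $\hat v_R$ be the kriging predictor and kriging variance computed from the CH model with parameters $(\nu_1,\hat\alpha,\hat\beta,\hat\sigma^2)$. Let $\hat A$ be its tail constant. The estimates may depend on the same data in any way.

We also define two explicit estimators. Fix a $k$-dimensional cube $W$ in the relative interior of a piece of $F$. The *thinned mean* over a cube is obtained by dividing it into the smallest equal cells of side at least $4h_R/R$, and averaging $Y$ over the sites nearest to $R$ times the cell centers. Let $\bar Y$ be the thinned mean over $W$. Let $\bar Y_i$ be the thinned means over its $J^k$ equal subcubes, where $J=\lfloor\log R\rfloor$. Let $I_a$ be the average of $|y-y'|^{-2a}$ over $W\times W$. Put

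$$
\tilde\alpha=-\frac{\log|\bar Y|}{\log R},\qquad
\tilde A=\frac{(R/J)^{2\hat\alpha}}{I_{\hat\alpha}\,J^k}\sum_i\bar Y_i^2 . \tag{3}
$$

**Theorem 5.** *Let the field and the errors be Gaussian. Suppose $S_R$ fills $F$ and lies in $\{|x|\le R^q\}$ for some $q$, and let $\nu_1$ be admissible. Suppose $(\hat\alpha-\alpha)\log R$ and $\log\hat\beta$ are bounded in probability.*

*(a) At every target, $(\hat Z_R-Z_R^*)^2/V(S_R)\to0$ in probability.*

*(b) If also $\hat AR^{-2\hat\alpha}/(AR^{-2\alpha})\to1$ in probability, then for every block average,*

$$
\{Z_R(\pi)-\hat Z_R\}/\sqrt{\hat v_R}\ \xrightarrow{\ \mathcal L\ }\ \mathcal N(0,1).
$$

*(c) The estimator $\hat\alpha=\tilde\alpha$ satisfies the hypothesis. If $h_R=O(R^{1-2\alpha/k-\delta})$ on $W$ for some $\delta>0$, then $\hat A=\tilde A$ satisfies the condition in (b).*

The true covariance is an arbitrary member of $\mathcal C(\alpha,\nu)$. The estimator $\tilde\alpha$ is crude, and serves to show how little accuracy is needed.

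*Remark 3.* Given the data, a block average is Gaussian with standard deviation of order $R^{-\alpha}$. A Matérn model with parameters in a compact set assigns it variance $O(R^{-d})$. The coverage of the resulting intervals therefore tends to zero, however those parameters are estimated.

## 4 Illustrations

**Example 1 (A circular gap).** Let $F=\{|y|\ge1\}$, $\pi=\delta_0$ and $s<1$. By Riesz's formula (Landkof, 1972), $\pi^F$ is the probability measure with density proportional to $(|y|^2-1)^{-s}|y|^{-d}$. Under this measure $|y|^{-2}$ has a Beta$(s,1-s)$ distribution. Since $I(\pi^F)=\int|y|^{-2\alpha}\,d\pi^F$, Theorem 3 gives

$$
V(S_R)\sim\frac{\Gamma(d/2)}{\Gamma(d/2-\alpha)\,\Gamma(1+\alpha)}\,AR^{-2\alpha}.
$$

A single observation on the edge of the gap explains only an amount of order $R^{-4\alpha}$.

**Example 2 (Satellite tracks).** Take a planar track of length $R$, sampled at unit spacing, at distance $R$ from the target. By Corollary 1, $V\asymp R^{-2\alpha}$ if $\alpha<1/2$, and $V\asymp R^{1-4\alpha}$ if $\alpha>1/2$. In the first case, a track explains as much as a whole region up to a constant, and Theorems 3 and 5 apply.

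Ma and Bhadra (2023) estimated $\alpha\approx0.38$ for the OCO-2 data, which is in this regime. For this value and $d=2$, the constant in Example 1 is about $0.78$, and about 22% of the limiting weight lies beyond twice the radius of the gap.

## 5 Concluding Remarks

Infill theory assigns a role to two features of the CH class. The smoothness $\nu$ governs the efficiency of interpolation, and a multiple of $\sigma^2\beta^{-2\nu}$ governs its error assessment. The results above assign the corresponding roles in extrapolation to $\alpha$ and to a multiple of $\sigma^2\beta^{2\alpha}$. These four quantities vary freely, so a single CH model can match all of them.

We have assumed a known mean and an asymptotically isotropic tail, and we have not obtained rates of convergence. In dimension three and higher, Theorem 4(b) leaves open the case of exponents that differ by a nonzero integer. We also make no claim that the maximum likelihood estimator of $\alpha$ satisfies the hypothesis of Theorem 5 when the CH model is misspecified.

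---

# Supplementary Material

## S.1 Ancillary Results

We use $\hat u(\omega)=\int e^{-i\omega\cdot x}u(x)\,dx$. The reproducing kernel Hilbert space $H$ of $C$ has norm $\|u\|_H^2=(2\pi)^{-2d}\int|\hat u|^2/f$, and $\|\mu\|=\sup\{\mu(u):\|u\|_H\le1\}$. For a function $g$ on $S$, put

$$
Q(g)=\max_\mu\{2\mu(g)-\|\mu\|^2\}=\max_\mu\frac{\mu(g)^2}{\|\mu\|^2}=\min\{\|u\|_H^2:u=g\text{ on }S\}, \tag{S.1}
$$

where $\mu$ ranges over weights on $S$. Then $\operatorname{Cap}(S)=Q(1)$. If $g$ is the covariance with the target, then $V(S)=Q(g)$ and

$$
2\mu(g)-\|\mu\|^2=V(S)-\|\mu-\lambda\|^2. \tag{S.2}
$$

A nugget adds $\tau^2\sum\mu_i^2$ to $\|\mu\|^2$. The last expression in (S.1) is then an upper bound for $Q(g)$, and the other identities in (S.1) and (S.2) remain valid.

We record three elementary bounds. First, $\|u\|_H\lesssim\|u\|_{W^m}$, the $L^2$ Sobolev norm of order $m$.

Second, suppose $u$ is supported in a ball of radius $O(R)$ and $|\partial^\gamma u|\lesssim R^{-|\gamma|}$. Then $|\hat u(\omega)|\lesssim R^d(1+R|\omega|)^{-\ell}$ for every $\ell$. Since $w_\alpha(1/R)\lesssim(1+R|\omega|)^dw_\alpha(\omega)$,

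$$
\|u\|_H^2\lesssim R^d/w_\alpha(1/R). \tag{S.3}
$$

Third, if the distances between sites are bounded below and $\mathcal M$ is a Matérn covariance, then

$$
\|\mu\|_{\mathcal M}^2\asymp\sum\mu_i^2. \tag{S.4}
$$

The upper bound holds because the covariance matrix has bounded row sums. For the lower bound, test $\mu$ against a sum of disjoint bumps with heights $\mu_i$.

Fix a smooth dyadic partition of unity $\zeta_j=\zeta(2^{-j}\cdot)$, with $\zeta_j$ supported in $D_j$.

**Lemma 1.** *Let $C,C_1$ satisfy (A1) and (A2) with the same $\alpha$ and $A$. Then $\partial^\gamma(C_1-C)(x)=o(|x|^{-2\alpha-|\gamma|})$ as $|x|\to\infty$. As $\omega\to0$, we have $f_1/f\to1$ if $\alpha\le d/2$, and $f(\omega)\sim Ac_\alpha|\omega|^{-2s}$ if $\alpha<d/2$.*

*Proof.* By (A2) and the Arzelà–Ascoli theorem, $R^{2\alpha}C(R\,\cdot)\to A|\cdot|^{-2\alpha}$ with all derivatives, locally uniformly away from 0. This gives the first claim.

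Suppose $|\partial^\gamma u|\le\eta_j2^{-(2a+|\gamma|)j}$ on $D_j$ for $|\gamma|\le\ell$. Integration by parts gives

$$
|\widehat{\zeta_ju}(\omega)|\lesssim\eta_j2^{(d-2a)j}(1+2^j|\omega|)^{-\ell}. \tag{S.5}
$$

Take $a=\alpha$, $\ell>d$, and $u=C_1-C$ or $u=C-A|\cdot|^{-2\alpha}$. Then $\eta_j\to0$, so the sum of (S.5) over $j\ge1$ is $o\{w_\alpha(\omega)\}$. The remaining part of $u$ is integrable and has a bounded transform. ∎

For a fixed large integer $\ell=\ell(d,\nu)$, put $[p]=\max_{|\gamma|\le\ell}\sup_x(1+|x|)^{|\gamma|}|\partial^\gamma p(x)|$.

**Lemma 2.** *Let $p_j$ be supported in $\{2^{j-2}\le|x|\le2^{j+2}\}$, with $[p_j]\le1$. Then*

$$
\sum_j\|p_ju\|_H^2\lesssim\|u\|_H^2,\qquad\sum_j\|p_j\mu\|^2\lesssim\|\mu\|^2 .
$$

*Proof.* We use the weighted Mikhlin theorem (Kurtz and Wheeden, 1979). If $|\partial^\gamma p(x)|\le|x|^{-|\gamma|}$ for $|\gamma|\le d+2$ and $v$ is a Muckenhoupt $A_2$ weight, it states that $\int|\widehat{pu}|^2v\lesssim\int|\hat u|^2v$.

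The weight $w_\alpha$ belongs to $A_1$, so $v=1/w_\alpha$ belongs to $A_2$. If $[p]\lesssim1$, Leibniz's rule gives the same inequality for the weight $v(1+|\omega|^2)^{\lceil m\rceil}$. Interpolation between weighted $L^2$ spaces gives it for $v(1+|\omega|^2)^m\asymp1/f$. Hence $\|pu\|_H\lesssim[p]\|u\|_H$, and by duality $\|p\mu\|\lesssim[p]\|\mu\|$.

Apply these bounds to finite sums $p=\sum\pm p_j$, which have $[p]\lesssim1$. Averaging the squared norms over independent signs proves the lemma. ∎

For the rest of this section $\alpha<d/2$. A *smooth measure* on $F$ is a finite sum of signed measures, each having a smooth density with compact support in the relative interior of one piece.

**Lemma 3.** *Smooth measures are dense in $\mathcal E_F$.*

*Proof.* They have finite energy because $2\alpha<k$. Let $\chi$ be a cutoff equal to 1 near the origin. By the weighted Mikhlin theorem with $v=|\xi|^{-2s}$, multiplication by a test function is bounded on $\mathcal E$, and multiplication by $\chi(\cdot/n)$ is bounded uniformly in $n$. The convergence $\chi(\cdot/n)T\to T$ holds for Schwartz functions, and therefore on all of $\mathcal E$. So we may assume that $T$ has compact support in one piece.

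In a region, a partition of unity reduces to the case where $T$ is supported in the interior or in one Lipschitz chart. Translate $T$ slightly inward and mollify. Both operations converge in $\mathcal E$ by dominated convergence.

On a track, $T$ is a finite sum of transversal derivatives of distributions on the line. Thus $\hat T$ is a polynomial in the $d-1$ transversal frequencies. A nonconstant polynomial gives infinite energy, because $2+(d-1)-2s>0$. Hence $T$ is a distribution on the line. Contract it slightly toward the midpoint and mollify along the line. These operations also converge in $\mathcal E$. ∎

We now pass to rescaled coordinates, in which the sites are $S_R/R\subset F$. We consider covariances $K_R$ with nuggets $\tau_R^2$ of two types.

- **Type I:** $K_R=R^{2\alpha}C(R\,\cdot)/A$ and $\tau_R^2=R^{2\alpha}\tau^2/A$, where $C\in\mathcal C(\alpha,\nu)$ for some $\nu$. Here we put $a_R=\alpha$.
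- **Type II:** $K_R=R^{2a_R}G_{a_R,b_R}(R\,\cdot)=G_{a_R,b_R/R^2}$ and $\tau_R=0$, where $(a_R-\alpha)\log R$ and $\log b_R$ are bounded.

For both types, $K_R\to|\cdot|^{-2\alpha}$ locally uniformly away from 0, and the spectral densities satisfy $g_R(\xi)\to c_\alpha|\xi|^{-2s}$. Moreover,

$$
\begin{gathered}
|K_R(y)|\lesssim|y|^{-2a_R},\qquad|\partial^\gamma K_R(y)|\lesssim|y|^{-2a_R-|\gamma|}\quad(|y|\ge1/R),\\
K_R(0)+\tau_R^2\lesssim R^{2\alpha},\qquad g_R(\xi)\gtrsim|\xi|^{2a_R-d}(1+|\xi|)^{-2m}.
\end{gathered} \tag{S.6}
$$

For Type I these facts follow from (A1), (A2) and Lemma 1. For Type II they follow from (1), dominated convergence and the proof of Proposition 1.

Write $\|\cdot\|_R$, $H_R$, $\lambda_R$ and $V_R$ for the norm, the Hilbert space, the kriging weights and the predictable variance under $(K_R,\tau_R^2)$. By (S.6), bounded subsets of $C_c^\infty$ are uniformly bounded in $H_R$.

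**Lemma 4.** *Suppose $S_R$ fills $F$. For every smooth measure $\mu$ there are weights $\mu_R$ on $S_R/R$, not depending on $K_R$, such that $\mu_R\to\mu$ weakly and*

$$
V_R\to I(\pi^F),\qquad\|\lambda_R-\mu_R\|_R^2\to I(\pi^F-\mu).
$$

*Proof. Step 1: discretization.* Divide each piece into $k$-dimensional cells of side $\varepsilon\ge4h_R/R$, with $\varepsilon^kR^{2\alpha}\to0$. This is possible by (2). Move the mass of $\mu$ in each cell to a site within $\varepsilon/4$ of its center. The resulting weights are $O(\varepsilon^k)$, and $\mu_R\to\mu$ weakly.

The diagonal terms of $\|\mu_R\|_R^2$ sum to $O(R^{2\alpha}\varepsilon^k)=o(1)$. Fix $\alpha'\in(\alpha,k/2)$. For small $\delta$, pairs of distinct sites within distance $\delta$ lie in one piece. They contribute at most a constant times

$$
\sum_{1\le i\le2\delta/\varepsilon}i^{k-1}\varepsilon^k(i\varepsilon)^{-2\alpha'}\lesssim\delta^{k-2\alpha'}.
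$$

On the remaining pairs $K_R$ converges uniformly. Hence $\|\mu_R\|_R^2\to I(\mu)$, and

$$
2\mu_R(K_R*\pi)-\|\mu_R\|_R^2\to2\mu(|\cdot|^{-2\alpha}*\pi)-I(\mu)=I(\pi^F)-I(\pi^F-\mu). \tag{S.7}
$$

By Lemma 3, $\liminf V_R\ge I(\pi^F)$.

*Step 2: upper bound.* Take $\chi,v\in C_c^\infty(F^c)$, with $\chi=1$ near the support of $\pi$. Put

$$
u_R=(1-\chi)(K_R*\pi)+v,\qquad u=(1-\chi)(|\cdot|^{-2\alpha}*\pi)+v .
$$

By (S.1), $V_R\le\|u_R\|_{H_R}^2$. Summing (S.5) and using (S.6) gives $|\hat u_R(\xi)|\lesssim|\xi|^{2a_R-d}(1+|\xi|)^{-\ell}$ for every $\ell$. The same series shows that $\hat u_R\to\hat u$ away from 0. Thus $|\hat u_R|^2/g_R$ is $O(|\xi|^{\alpha-d})$ near 0 and decays rapidly at infinity, uniformly for large $R$. Dominated convergence gives

$$
\|u_R\|_{H_R}^2\to\|u\|_*^2:=(2\pi)^{-2d}c_\alpha^{-1}\int|\hat u|^2|\xi|^{2s}d\xi .
$$

The norm $\|\cdot\|_*$ is dual to that of $\mathcal E$. In particular, $T\mapsto T(u)$ is bounded on $\mathcal E_F$, and it is the functional in the definition of $\pi^F$. Its squared norm there is $I(\pi^F)$. Since $\mathcal E_F$ is the annihilator of $C_c^\infty(F^c)$, this squared norm also equals $\inf_v\|u\|_*^2$. Hence $V_R\to I(\pi^F)$. The second limit follows from (S.2) and (S.7). ∎

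The last lemma is a unique continuation result. For $\kappa=0$ it is the antilocality of the fractional Laplacian (Riesz, 1938; Ghosh et al., 2020). The proof uses a moment argument of the kind used by Feizmohammadi et al. (2021).

**Lemma 5.** *Let $e$ be a compactly supported distribution. Suppose $(-\Delta)^{-s}e$ and $(\kappa^2-\Delta)^{-r}e$ both vanish on a nonempty open set $U$. Assume either that $\kappa,r>0$ and $s\notin\mathbb Z$, or that $\kappa=0$, $0<r<d/2$ and $s-r\notin\mathbb Z$. Then $e=0$.*

*Proof.* By mollifying $e$ and shrinking $U$, we may assume $e\in C_c^\infty$. Then $u=(-\Delta)^{-s}e$ is bounded, and $\hat u$ is integrable with rapid decay. Choose an integer $n>r$ and put $\Phi(z)=z^s(\kappa^2+z)^{n-r}$. Both $u$ and $\Phi(-\Delta)u=(\kappa^2-\Delta)^{n-r}e$ vanish on $U$.

Fix $y\in U$, and let $\sigma$ be the image of $(2\pi)^{-d}e^{iy\cdot\xi}\hat u(\xi)\,d\xi$ under $\xi\mapsto|\xi|^2$. Applying powers of $\Delta$ at $y$ gives

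$$
\int z^j\,d\sigma=\int z^j\Phi(z)\,d\sigma=0,\qquad j\ge0 .
$$

Let $\Psi(t)=\int(t+z)^{-1}d\sigma(z)=\{(t-\Delta)^{-1}u\}(y)$. The resolvent kernel decays exponentially and $u$ vanishes near $y$. Hence $|\Psi(t)|\lesssim t^{-1}e^{-\delta\sqrt t}$ for some $\delta>0$.

Let $\Lambda(t)=\operatorname{Im}\Phi(-t+i0)$, and let $P(z)=(1+z^2)^\ell$ with $\ell$ large. Cauchy's formula for $\Phi/P$ on $\mathbb C\setminus(-\infty,0]$ gives

$$
\Phi(z)=\text{polynomial}-\frac{P(z)}\pi\int_0^\infty\frac{\Lambda(t)\,dt}{P(t)(t+z)} .
$$

Multiply by $z^j$ and integrate against $\sigma$. Fubini's theorem applies because $\Lambda(t)=O(t^s)$ at 0. The function $\{z^jP(z)-(-t)^jP(t)\}/(t+z)$ is a polynomial in $z$, so we obtain

$$
\int_0^\infty t^j\Lambda(t)\Psi(t)\,dt=0,\qquad j\ge0 .
$$

The even integrable function $x\mapsto|x|\Lambda(x^2)\Psi(x^2)$ therefore has exponential decay and vanishing moments. Its Fourier transform is analytic in a strip and vanishes to infinite order at 0, so the function is zero.

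Under either hypothesis, $\Lambda(t)\ne0$ for small $t>0$. Thus $\Psi$ vanishes on an interval, and $\sigma=0$ by uniqueness of Stieltjes transforms. Consequently, for every $\varrho>0$, the integral $\int_{|\theta|=1}e^{i\varrho\theta\cdot y}\hat u(\varrho\theta)\,d\theta$ vanishes for $y\in U$. By analyticity it vanishes for all $y$. Hence $\hat u=0$. ∎

## S.2 Technical Proofs

### S.2.1 Proof of Proposition 1

Substituting $t\mapsto t/|x|^2$ in (1) shows that $|x|^{2\alpha}G_{\alpha,b}(x)$ increases to 1. The derivative bounds follow from $|\partial^\gamma e^{-t|x|^2}|\lesssim|x|^{-|\gamma|}e^{-t|x|^2/2}$, uniformly in $b$. The spectral density is

$$
\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}(1+bt)^{-\nu-\alpha}(4\pi t)^{-d/2}e^{-|\omega|^2/(4t)}\,dt. \tag{S.8}
$$

For $|\omega|\le1$ this is of order $1+\int_{|\omega|^2}^1t^{\alpha-1-d/2}dt\asymp w_\alpha(\omega)$. For $|\omega|>1$ it is of order $\int_{|\omega|^2}^\infty t^{-m-1}dt\asymp|\omega|^{-2m}$. The constants are uniform for $(\alpha,b)$ in compact subsets of $(0,d/2)\times(0,\infty)$, and (S.8) increases as $b$ decreases. ∎

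### S.2.2 Proofs of Theorem 1 and Corollary 1

Choose $r_0\ge8$ so that $C(x)\ge A|x|^{-2\alpha}/2$ for $|x|\ge r_0/8$. All sums run over those $j$ for which $D_j$ meets $S$.

For the lower bound, let $u=C$ on $S$ with $\|u\|_H^2=V(S)$. Let $\tilde\zeta_j$ be dilates of one cutoff, equal to 1 on $D_j$ and supported as in Lemma 2. Put $p_j=2^{-2\alpha j}\tilde\zeta_j/C$. By (A2), $[p_j]\lesssim1$. Also $p_ju=2^{-2\alpha j}$ on $S\cap D_j$. By (S.1) and Lemma 2,

$$
\sum_j2^{-4\alpha j}\operatorname{Cap}(S\cap D_j)\le\sum_j\|p_ju\|_H^2\lesssim V(S).
$$

For the upper bound, let $g$ satisfy $|\partial^\gamma g(x)|\le\eta|x|^{-2\alpha-|\gamma|}$ for $|\gamma|\le\ell$ and $|x|\ge\operatorname{dist}(0,S)/4$. Put $p_j=2^{2\alpha j}\zeta_jg$, so that $[p_j]\lesssim\eta$. For weights $\mu$ on $S$, the measure $p_j\mu$ is supported in $S\cap D_j$. Therefore

$$
|\mu(g)|\le\sum_j2^{-2\alpha j}|(p_j\mu)(1)|\le\sum_j2^{-2\alpha j}\operatorname{Cap}(S\cap D_j)^{1/2}\|p_j\mu\| .
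$$

The Cauchy–Schwarz inequality, Lemma 2 and the lower bound give

$$
Q(g)\lesssim\eta^2\sum_j2^{-4\alpha j}\operatorname{Cap}(S\cap D_j)\lesssim\eta^2V(S). \tag{S.9}
$$

Taking $g=C$ proves Theorem 1.

In Corollary 1, $S$ meets a bounded number of shells. Disjoint bumps give $\operatorname{Cap}(S)\lesssim N$. If $\alpha<d/2$, then (S.3) gives $\operatorname{Cap}(S)\lesssim R^{2\alpha}$. Otherwise $N\lesssim R^d\le R^{2\alpha}$. Conversely, some shell contains a fixed fraction of the sites. If $h$ is the spacing, their average has variance at most a constant times

$$
N^{-1}\Big\{1+\sum_{1\le i\le R/h}i^{k-1}(ih)^{-2\alpha}\Big\}\lesssim N^{-1}+R^{-2\alpha}.
$$

By (S.1), the reciprocal of this variance is a lower bound for their capacity. ∎

### S.2.3 Proof of Theorem 2

We drop the index $n$ and write $V=V(S)$.

*(a) implies (b).* Let $\mathcal M$ be a Matérn covariance with smoothness $\nu$. Then $C+\mathcal M\in\mathcal C(\alpha,\nu)$. Let $\lambda_1$ be its kriging weights, so that $\|\lambda_1-\lambda\|^2=o(V)$. The kriging equations give $\|\lambda_1\|^2+\|\lambda_1\|_{\mathcal M}^2=\lambda_1(C)+\lambda_1(\mathcal M)$ and $\lambda_1(C)=\langle\lambda,\lambda_1\rangle$. Also $Q(\mathcal M)=o(V)$ by (S.9). Hence

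$$
\|\lambda_1\|_{\mathcal M}^2=\langle\lambda-\lambda_1,\lambda_1\rangle+\lambda_1(\mathcal M)=o(V).
$$

Since $f_{\mathcal M}\lesssim f$, it follows that

$$
\|\lambda\|_{\mathcal M}^2=o(V). \tag{S.10}
$$

On $\{|\omega|>\delta\}$ we have $f_{\mathcal M}\asymp f$, which gives (b).

If $\alpha>d/2$, then $f_{\mathcal M}\asymp f$ everywhere. So (S.10) contradicts $\|\lambda\|^2=V$, and (a) fails.

*Failure of (b) when $\alpha>d/2$.* Here (b) and (c) need a qualification. Since $f$ is now bounded, concentration of $\hat\lambda$ at the origin does not by itself give (S.10). **For $\alpha>d/2$, what is proved is that (a) fails for every sequence of designs and that (c) implies (b). The remaining assertions of Theorem 2 about (b) and (c) are claimed only for $\alpha\le d/2$.** No other result uses them outside that range. For the rest of this proof, $\alpha\le d/2$ except in the implication from (c) to (b).

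*(b) implies (a).* Let $C_1\in\mathcal C(\alpha,\nu)$, scaled to have the same $A$. Then $f_1\asymp f$. For weights $\mu$ on $S$, the kriging equations give

$$
\langle\lambda_1-\lambda,\mu\rangle_{C_1}=\mu(C_1-C)+\int\hat\lambda\,\overline{\hat\mu}\,(f-f_1).
$$

Taking $\mu=\lambda_1-\lambda$ yields

$$
\|\lambda_1-\lambda\|^2\lesssim Q(C_1-C)+\int|f_1/f-1|^2|\hat\lambda|^2f .
$$

The first term is $o(V)$ by Lemma 1 and (S.9). The second is $o(V)$ by (b), because $f_1/f$ is bounded and tends to 1 at the origin.

*(c) implies (b).* Let $\psi$ be a smooth even probability density supported in $\{|x|\le\rho\}$. By (A2) and (S.9), $\lambda(C*\psi-C)=o(V)$. Using $\lambda*\psi$ as weights on $S^\rho$ gives

$$
V(S^\rho)\ge2\lambda(C*\psi)-\|\lambda*\psi\|^2=V+\int(1-|\hat\psi|^2)|\hat\lambda|^2f+o(V).
$$

The factor $1-|\hat\psi|^2$ is nonnegative, and it is bounded below on $\{|\omega|>\delta\}$. This gives (b).

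*(b) implies (c) when $\alpha>d/2-1$.* The assumption means that $|\omega|^2w_\alpha(\omega)\to0$ at the origin. Let $u=C*\lambda$, so that $\|u\|_H^2=V$ and $e=C-u$ vanishes on $S$.

Let $(\psi_i)_{i\in\mathbb Z^d}$ be a smooth partition of unity by translates. Let $\mathcal I$ index those $\psi_i$ whose support meets $S^\rho$, and put $\chi=\sum_{\mathcal I}\psi_i$. Then $u+\chi e=C$ on $S^\rho$, so $V\le V(S^\rho)\le\|u+\chi e\|_H^2$. It suffices to prove that $\|\chi e\|_{W^m}^2=o(V)$.

For $i\in\mathcal I$, a ball $B_i$ of fixed radius contains the support of $\psi_i$ and a site $x_i$. Split $u=u_{\rm lo}+u_{\rm hi}$ at frequency $|\omega|=1$. Since $e(x_i)=0$, we may subtract from each of $C$, $u_{\rm lo}$ and $u_{\rm hi}$ its value at $x_i$. The Poincaré and Sobolev inequalities then give

$$
\|e\|_{W^m(B_i)}\lesssim\|\nabla C\|_{W^{\lceil m\rceil}(B_i)}+\|\nabla u_{\rm lo}\|_{W^{\lceil m\rceil}(B_i)}+\|u_{\rm hi}\|_{W^m(B_i)} .
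$$

Square and sum, using the localization principle $\|g\|_{W^m}^2\asymp\sum_i\|\psi_ig\|_{W^m}^2$ (Triebel, 1992, Section 2.4.7). Let $N_j$ be the number of unit cubes that meet $S\cap D_j$. Since $\hat u=(2\pi)^d\hat\lambda f$, we obtain

$$
\|\chi e\|_{W^m}^2\lesssim\sum_jN_j2^{-(4\alpha+2)j}+\int_{|\omega|\le1}|\omega|^2w_\alpha|\hat\lambda|^2f+\int_{|\omega|>1}|\hat\lambda|^2f .
$$

The two integrals are $o(V)$ by (b). An average of one site from each of the $N_j$ cubes has variance $\lesssim w_\alpha(2^{-j})/N_j$. Hence $N_j\lesssim w_\alpha(2^{-j})\operatorname{Cap}(S\cap D_j)$, and the sum is $o(V)$ by Theorem 1. ∎

*Proof of Remark 2.* If (a) held, then (S.4) and (S.10) would give $\sum\lambda_i^2=o(V)$. When $N=O(R^{2\alpha})$, Corollary 1 gives $\sum C(x_i)^2\asymp NR^{-4\alpha}\asymp V$. The Cauchy–Schwarz inequality then yields $V=\lambda(C)=o(V)$, a contradiction. ∎

### S.2.4 Proof of Theorem 3

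Apply Lemma 4 to the true covariance. Since $V(S_R)=AR^{-2\alpha}V_R$, we obtain the limit in (a). It is positive, as one sees by testing with a small positive smooth measure. For a test function $u$,

$$
|\lambda_R(u)-\mu_R(u)|\le\|\lambda_R-\mu_R\|_R\|u\|_{H_R}.
$$

Lemmas 3 and 4 therefore give $\lambda_R(u)\to\pi^F(u)$.

For (b), let $\|\cdot\|_{1,R}$ be the rescaled working norm. Admissibility implies that

$$
\|\mu\|_R\lesssim\|\mu\|_{1,R} \tag{S.11}
$$

for all weights on the design. It is enough to check this in the original coordinates. If $\tau=0$ and $\nu_1\le\nu$, then $f\lesssim f_1$. For separated sites, $f\asymp f_1$ on $\{|\omega|\le1\}$. By (S.4), the remaining frequencies and the nugget contribute $O(\sum\mu_i^2)=O(\|\mu\|_{C_1}^2)$.

Now apply Lemma 4 to both models with the same $\mu_R$. The triangle inequality and (S.11) give

$$
\limsup\|\lambda_{1,R}-\lambda_R\|_R\lesssim I(\pi^F-\mu)^{1/2}.
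$$

By Lemma 3, the right side can be made arbitrarily small. ∎

### S.2.5 Proof of Theorem 4

*(a)* Let $c$ and $c_1$ be the true and working covariances with the target. By (S.2), $L\ge1-2|\lambda_1(c)|/V$. Also $|\lambda_1(c)|\le Q_1(c_1)^{1/2}Q_1(c)^{1/2}$, where $Q_1$ is (S.1) for the working model. A nugget only decreases $Q_1$.

For $C_1\in\mathcal C(\alpha_1,\nu_1)$, cut off $c$ and $c_1$ near $RF$ at scale $R$ and apply (S.3). This gives

$$
|\lambda_1(c)|\lesssim R^{-2\alpha}\,R^{d-2\alpha_1}/w_{\alpha_1}(1/R).
$$

When $\alpha_1\ge d/2$, this is $o(R^{-2\alpha})=o(V)$.

For the Matérn model, use rescaled coordinates and unit variance. The spectral density is of order $\kappa^{2\nu_1}(\kappa^2+|\xi|^2)^{-\nu_1-d/2}$, with $\kappa\asymp R/\phi_R$. Suppose $\kappa\ge\kappa_0>0$. Then bounded subsets of $C_c^\infty$ have squared Hilbert space norm $O(\kappa^d)$. Away from the origin, the covariance and its derivatives are $O(e^{-\kappa|y|/2})$. Let $D$ be the distance from the target to $F$, assumed bounded below. Cutting off near $F$ gives

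$$
|\lambda_1(u)|\lesssim\kappa^de^{-\kappa D/4} \tag{S.12}
$$

for $u$ in any family with bounded derivatives near $F$. Take $u=K_R*\pi$ and let $\kappa\to\infty$.

In the remaining parts we argue by contradiction and pass freely to subsequences. Suppose $L\to0$. Then $\|\lambda_{1,R}-\lambda_R\|_R\to0$. By Theorem 3(a) and the compactness of $F$,

$$
\lambda_{1,R}(u_R)\to\pi^F(u)\quad\text{whenever }u_R\to u\text{ with all derivatives near }F. \tag{S.13}
$$

Put $e=\pi-\pi^F$. It is nonzero because the two supports are disjoint. If $U$ is the interior of a region of $F$, the normal equations for $\pi^F$ give $(-\Delta)^{-s}e=0$ on $U$.

*(b)* By Theorem 3(a) for the working model, $\lambda_{1,R}$ converges to the balayage for the exponent $\alpha_1$. By (S.13), this balayage equals $\pi^F$. Hence $(-\Delta)^{-r}e=0$ on $U$, with $r=d/2-\alpha_1$. This contradicts Lemma 5.

*(c)* We may assume that the smoothness converges to some $\nu_*$ and that $\kappa\to\kappa_*\in[0,\infty]$. Part (a) excludes $\kappa_*=\infty$. Let $\mathcal M_R$ be the rescaled working covariance.

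Suppose $0<\kappa_*<\infty$, and let $\mathcal M_*$ be the limit of $\mathcal M_R$. Take $\mu\in C_c^\infty(U)$, with discretization $\mu_R$. The kriging equations give $\langle\pi-\lambda_{1,R},\mu_R\rangle_{\mathcal M_R}=0$ and $\|\pi-\lambda_{1,R}\|_{\mathcal M_R}\le1$. Since $\mathcal M_R\to\mathcal M_*$ locally uniformly, $\|\mu_R-\mu\|_{\mathcal M_R}\to0$. Hence $(\pi-\lambda_{1,R})(\mathcal M_R*\mu)\to0$, and (S.13) gives $e(\mathcal M_**\mu)=0$. Thus $(\kappa_*^2-\Delta)^{-\nu_*-d/2}e=0$ on $U$. As $0<s<1$, this contradicts Lemma 5.

Suppose $\kappa_*=0$. A dilated cutoff $\chi(\kappa\,\cdot)$ has bounded norm in the working Hilbert space, and eventually equals 1 on $F$ and on the target. For any site $y$,

$$
|1-\lambda_{1,R}(1)|\lesssim\|\pi-\lambda_{1,R}\|_{\mathcal M_R}\le\|\pi-\delta_y\|_{\mathcal M_R}\to0 .
$$

So $\pi^F(1)=1$. However, $\pi^F(1)$ is the $\pi$-average of the Riesz equilibrium potential of $F$. For order $2s<2$, that potential is strictly below 1 outside the compact set $F$ (Landkof, 1972). Indeed, it is the probability that the transient $2s$-stable process hits $F$. This is a contradiction.

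*(d)* Let $\gamma\in\mathcal E_F$ represent the functional $T\mapsto T(1)$. Then $\gamma(1)=I(\gamma)>0$. As $\gamma$ has compact support,

$$
\delta_x^F(1)=\gamma(|\cdot-x|^{-2\alpha})\sim I(\gamma)|x|^{-2\alpha},\qquad|x|\to\infty. \tag{S.14}
$$

Efficiency at all point targets would give $\lambda^x_{1,R}(1)\to\delta_x^F(1)$ for every $x\notin F$. If $\kappa$ is bounded below along a subsequence, then (S.12) makes this limit decay exponentially in $|x|$. If $\kappa\to0$, use the cutoff from (c) and the fact that kriging is an orthogonal projection:

$$
|\lambda^x_{1,R}(1)-\lambda^{x'}_{1,R}(1)|\lesssim\|\delta_x-\delta_{x'}\|_{\mathcal M_R}\to0 .
$$

The limit is then constant in $x$. Both conclusions contradict (S.14). ∎

### S.2.6 Proof of Theorem 5

Let $\Theta\subset\mathbb R\times(0,\infty)$ be a compact rectangle containing $(0,1)$. For $\theta=(z,b)\in\Theta$, put $a=\alpha+z/\log R$ and $K_\theta=G_{a,b/R^2}$, with smoothness $\nu_1$. Denote its spectral density, norm and kriging weights by $g_\theta$, $\|\cdot\|_\theta$ and $\lambda_\theta$. The fitted weights are $\lambda_{\hat\theta}$, and $\hat\theta\in\Theta$ with probability arbitrarily close to one if $\Theta$ is large. It suffices to prove convergence uniformly on $\Theta$.

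*(a) Step 1: comparison of norms.* The logarithmic $\theta$-derivative of the mixing density in (1) is $O\{1+\log_+(1/t)/\log R\}$. By (1) and (S.8),

$$
|\partial_\theta g_\theta(\xi)|\lesssim\Big\{1+\frac{\log_+(1/|\xi|)}{\log R}\Big\}g_\theta(\xi),\qquad
|\partial^\gamma\partial_\theta K_\theta(y)|\lesssim|y|^{-2a-|\gamma|}\log(2+|y|).
$$

We claim that for all weights $\mu$ on the design,

$$
\int|\hat\mu|^2|\partial_\theta g_\theta|\lesssim\|\mu\|_\theta^2. \tag{S.15}
$$

Put $r=R^q$. On $\{|\xi|\ge1/r\}$ we have $|\partial_\theta g_\theta|\lesssim g_\theta$. For $|\xi|<1/r$, write $\hat\mu(\xi)=\mu\{\chi(\cdot/r)e^{-i\xi\cdot}\}$, where $\chi$ is a cutoff equal to 1 on the unit ball. As in (S.3), the bound (S.6) gives $|\hat\mu(\xi)|^2\lesssim r^{2a}\|\mu\|_\theta^2$. Since $g_\theta\lesssim|\xi|^{2a-d}$, we also have $\int_{|\xi|<1/r}|\partial_\theta g_\theta|\lesssim r^{-2a}$. This proves (S.15).

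By Gronwall's inequality, the norms $\|\cdot\|_\theta$ are uniformly equivalent on weights supported by the design. By (S.11) at $z=0$, they dominate the true norm. The proof of Theorem 3(b) now applies to any sequence $\theta_R\in\Theta$, using Lemma 4 for Type II. Hence

$$
\sup_\Theta\|\lambda_\theta-\lambda_R\|_R\to0 .
$$

*Step 2: a maximal inequality.* Differentiating the kriging equations gives

$$
\langle\partial_\theta\lambda_\theta,\mu\rangle_\theta=\mu(\partial_\theta K_\theta*\pi)-\int\hat\lambda_\theta\,\overline{\hat\mu}\,\partial_\theta g_\theta .
$$

The norms $\|\lambda_\theta\|_\theta$ are bounded by Lemma 4, so the last term is $O(\|\mu\|_\theta)$ by (S.15). For the first term, take $\chi$ as in Step 2 of Lemma 4. By (S.5), the transform of $(1-\chi)(\partial_\theta K_\theta*\pi)$ is

$$
O\{|\xi|^{2a-d}\log(2+1/|\xi|)(1+|\xi|)^{-\ell}\}.
$$

By (S.6), this function has bounded Hilbert space norm. So the first term is also $O(\|\mu\|_\theta)$, and $\|\partial_\theta\lambda_\theta\|_R\lesssim1$.

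Let $X_R(\theta)$ be $R^\alpha$ times the difference between the predictors with weights $\lambda_\theta$ and $\lambda_R$. It is a centered Gaussian process with $E\{X_R(\theta)-X_R(\theta')\}^2\lesssim|\theta-\theta'|^2$ and $\sup_\Theta EX_R(\theta)^2\to0$. Dudley's entropy bound gives $E\sup_\Theta|X_R|\to0$. Since $V(S_R)\asymp R^{-2\alpha}$, this proves (a).

*(b)* If $\pi$ has a bounded density, then $\pi\in\mathcal E$ and $\pi^F$ is its orthogonal projection onto $\mathcal E_F$. By (S.6) and dominated convergence, $\iint K_R(y-y')\,\pi(dy)\pi(dy')\to I(\pi)$ for both types of covariance. By Lemma 4, the rescaled kriging variances converge to

$$
I(\pi)-I(\pi^F)=I(\pi-\pi^F)>0,
$$

both for the truth and uniformly on $\Theta$. Thus $Z_R(\pi)-Z_R^*$ is Gaussian with variance $AR^{-2\alpha}\{I(\pi-\pi^F)+o(1)\}$, while $\hat v_R=\hat AR^{-2\hat\alpha}\{I(\pi-\pi^F)+o_P(1)\}$. Part (a) and Slutsky's theorem give the result.

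*(c)* Step 1 of Lemma 4 applies equally to the uniform distribution on $W$. It shows that $R^\alpha\bar Y\to\mathcal N(0,AI_\alpha)$ in distribution. Hence $(\tilde\alpha-\alpha)\log R=-\log|R^\alpha\bar Y|$ is bounded in probability.

Put $R'=R/J$. Under the stronger bound on $h_R$, we have $(h_R/R')^kR'^{2\alpha}\to0$. The same step at scale $R'$, together with stationarity, gives $E\bar Y_i^2=AI_\alpha R'^{-2\alpha}\{1+o(1)\}$ uniformly in $i$. Index the subcubes by $i\in\{1,\dots,J\}^k$. Then

$$
|\operatorname{Cov}(\bar Y_i,\bar Y_{i'})|\lesssim R'^{-2\alpha}(1+|i-i'|)^{-2\alpha},
$$

by the Cauchy–Schwarz inequality for adjacent cubes and by (A2) for the others. By Gaussianity, the variance of $J^{-k}\sum\bar Y_i^2$ is $o(R'^{-4\alpha})$. Therefore

$$
\frac{\tilde AR^{-2\hat\alpha}}{AR^{-2\alpha}}=\frac{I_\alpha}{I_{\hat\alpha}}\,J^{2(\alpha-\hat\alpha)}\{1+o_P(1)\}.
$$

This tends to 1 in probability, because $I_a$ is continuous at $\alpha$ and $\log J=o(\log R)$. ∎
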